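# Non-Existence of Approximate Pure Nash Equilibria in Undirected Weighted Network Design Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study network design games in which weighted players choose paths and share the price of each edge in proportion to their weights. Chen and Roughgarden showed that these games have $O(\log\omega)$-approximate pure Nash equilibria, where $\omega$ is the ratio between the largest and the smallest weight. They also showed that no constant factor is achievable in directed networks, but the undirected case remained open. We prove that no constant factor is achievable there either, by constructing undirected games without $(\log\omega)^{1/10-o(1)}$-approximate pure Nash equilibria. The analysis uses two estimates that resemble the comparison between proportional and Shapley cost shares of Feldotto, Gairing, Kotsialou and Skopalik, and that we apply separately to different parts of one network. As a side result, deciding whether an undirected game has an $\alpha$-approximate pure Nash equilibrium is NP-complete for every fixed rational $\alpha>1$.

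## 1 Introduction

Many networks are paid for by their users, each of whom wants a connection at the lowest possible cost. Such a network is stable if it forms a pure Nash equilibrium, that is, if no user can save money by rerouting. When no such state exists, one may hope for an $\alpha$-approximate equilibrium, in which nobody can save more than a factor of $\alpha$.

Anshelevich et al. [1] introduced *network design games* as a model of this situation. Each player chooses a path between her two terminals, and the price of an edge is split equally among its users. The equal split is the Shapley value of the edge's price, and Rosenthal's potential [13] guarantees a pure Nash equilibrium.

If players have different weights, it is natural to split prices in proportion to these weights. Chen and Roughgarden [5] showed that pure Nash equilibria may then fail to exist, even with three players in an undirected network. They proved that $O(\log\omega)$-approximate equilibria always exist, and they constructed *directed* networks without $o(\log\omega/\log\log\omega)$-approximate equilibria.

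This leaves open whether a constant factor suffices in *undirected* networks. To the best of our knowledge, no lower bound that grows with $\omega$ or with the number of players was known there. Orientation does matter in these games. For example, the price of stability of unweighted broadcast games is logarithmic in directed networks [1] and constant in undirected ones [2].

### 1.1 Our Contributions

We answer the question in the negative. For every integer $\alpha\ge2$ we construct an undirected weighted network design game without an $\alpha$-approximate pure Nash equilibrium. Both the number of players and the weight ratio are at most $\exp(O(\alpha^{10}\log^3\alpha))$. Together with [5], this shows that the best factor that can be guaranteed in undirected networks is $(\log\omega)^{\Theta(1)}$. We do not determine the exponent, and our games have many different sinks.

The main new component is a chain of players, called a *ladder*. It passes a decision from one part of an undirected network to another, although no player can afford to travel from one of its ends to the other.

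Finally, we show that deciding the existence of an $\alpha$-approximate pure Nash equilibrium in an undirected game is NP-complete for every fixed rational $\alpha>1$.

### 1.2 Further Related Work

Giannakopoulos and Poças [9] sharpened the positive results of [5], with a factor that remains of order $\log\omega$. Kollias and Roughgarden [12] restore exact equilibria in weighted games by replacing proportional shares with Shapley values. Feldotto et al. [8] show that the two kinds of shares are within a constant factor of each other for polynomial costs of fixed degree. They use this to transfer approximate equilibria from one game to the other. Their algorithm fixes the players block by block, following Caragiannis et al. [4].

For weighted congestion games with polynomial costs of degree $d$, Caragiannis and Fanelli [3] prove that $d$-approximate equilibria exist. Christodoulou et al. [6] give a lower bound that grows with $d$. Turning a game without equilibria into a hardness proof, as we do in Section 6.1, follows [6, 7].

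Several ingredients of our construction have precedents. Mutual influence between heavy and light players also underlies the lower bound in [5]. Our recursive subdivision is in the spirit of the online Steiner tree lower bound of Imase and Waxman [11]. Skopalik and Vöcking [14] use players with geometrically decreasing costs to propagate signals. Shared prices are combined with costs per unit of weight in the facility location games of Hansen and Telelis [10].

## 2 Our Model

An *undirected weighted network design game* consists of an undirected graph with edge prices $c_e>0$ and a set of $n$ players. Player $i$ has a weight $w_i>0$, a source and a target. Her strategies are the simple paths between these two terminals. Let $\omega=\max_i w_i/\min_i w_i$, and let $w(S)$ be the total weight of a set $S$ of players.

In a state $P=(P_1,\dots,P_n)$, the load $f_e(P)$ is the total weight of the users of $e$. Player $i$ pays the proportional share $c_ew_i/f_e(P)$ on each $e\in P_i$. Her cost $X_i(P)$ is the sum of these shares.

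**$\rho$-approximate pure Nash equilibrium.** For $\rho\ge1$, a state $P$ is a *$\rho$-PNE* if $X_i(P)\le\rho\cdot X_i(P_{-i},P_i')$ for every player $i$ and every strategy $P_i'$.

**Shapley values.** Given a joint cost for every set of users of an edge, the Shapley share of a user is her marginal cost averaged over all orders of the users. We need only two cases. For a fixed price $c$ and user set $S$, the share is $c/|S|$. For the linear joint cost $\ell\cdot w(S)$, the share of $i$ is $\ell w_i$.

**Extended games.** An *extended game* has two kinds of edges.

- A *priced edge* has a price $c_e>0$ and a base load $\beta_e\ge0$. A user $i$ pays $c_ew_i/(\beta_e+f_e(P))$. Base loads are zero unless stated otherwise.
- A *toll edge* has a length $\ell_e>0$. A user $i$ pays $\ell_ew_i$, her Shapley share of a linear joint cost.

The *length* of a path is the total length of its toll edges. A player always pays at least her weight times the length of her path.

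## 3 Approach and Outline

Feldotto et al. [8] show that proportional shares can be analyzed through Shapley shares that approximate them. If one such approximation holds throughout a game, it yields approximate equilibria. We instead use two local approximations. On an edge with a large permanent load, proportional shares approximate Shapley shares of a linear cost. Such edges deter heavy players. On an edge whose users form blocks of very different weights, the heaviest block pays approximately its Shapley shares of the price. This lets us fix the players block by block, as in [4, 8].

Our game contains one heavy player, the *leader*, who chooses between a *spine* and a path of *hubs*. The spine carries many *amplifiers*. These are trees which are in use exactly when the leader is present, and whose total price is far larger than that of the spine. The trees in turn attract a crowd of light players, whose routes end on the hubs. If the leader takes the spine, the crowd makes the hubs cheap. If she leaves it, the crowd leaves too and the hubs become expensive.

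The difficulty is that an approximate equilibrium allows players to take unnecessary detours. In an undirected network, the crowd could walk back onto the abandoned spine and keep it in use. We therefore connect the trees to the hubs only through long ladders, in which each player passes the signal on by one step. No player can afford to cross a whole ladder. Since paths are simple, this also confines the light players of different amplifiers to different parts of the spine.

Section 4 gives the two approximations, Section 5 describes the game, and Section 6 proves the main results. The proofs of the auxiliary statements are in the appendix.

## 4 Approximating Proportional with Shapley Cost-Shares

The first approximation concerns edges whose users have very different weights.

**Proposition 1.** *Consider a priced edge with price $c$ and no base load.*

*(a) If it has a user of weight $w'$, then any other user $i$ pays at most $cw_i/w'$.*

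*(b) Suppose its users are a nonempty set $A$ of players of weight $w$ each, and further players of total weight at most $w$. Then each player in $A$ pays at least half of the Shapley share $c/|A|$. In particular, $A$ pays at least $c/2$ in total.*

The second approximation allows us to work with extended games.

**Lemma 2.** *Let $\alpha>1$ and $\delta=\min\{1,\alpha-1\}$, and let $\Gamma$ be an extended game with total weight $W$. There is an undirected weighted network design game $G$ on a subdivision of the graph of $\Gamma$ such that*

*(a) if $G$ has an $\alpha$-PNE, then $\Gamma$ has a $2\alpha$-PNE;*

*(b) if $\Gamma$ has a $1$-PNE, then $G$ has an $\alpha$-PNE.*

*The players of $G$ are those of $\Gamma$ and at most $\lceil2\alpha\rceil+2$ further players per edge of $\Gamma$. The weight of each further player is $W/\delta$ or a positive base load of $\Gamma$.*

## 5 The Construction and Its Properties

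Fix an integer $\rho\ge2$. We define an extended game $\Gamma_\rho$ with the parameters

$$q=16\rho^2,\qquad g=16\rho^3,\qquad H=3g,\qquad R=q\left\lceil\log_2(6H^2q^g)\right\rceil,\qquad K=(q+1)^R,$$

$$u_r=(2K)^{R+1-r}\quad(1\le r\le R+1),\qquad T=2gq\,u_1,\qquad u_0=HT,$$

$$\lambda_r=\frac{3\rho\, q^{-r}}{u_r}\quad(1\le r\le R),\qquad v_j=\frac{q^{-R-j}}{3}\quad(0\le j\le g).$$

Since $2K/q>\rho$ and $(1+1/q)^q\ge2$, these satisfy

$$u_{r-1}\ge q\,u_r,\qquad \lambda_{r+1}>\rho\lambda_r,\qquad \rho\lambda_R<1,\qquad \lambda_1>\frac1{q\,u_1},\qquad Kv_g\ge2H^2. \tag{1}$$

**Amplifiers.** Start with one edge of price $1$, called the *$0$-cell*. For $r=1,\dots,R$, do the following with every $(r-1)$-cell $\kappa$.

1. Subdivide $\kappa$ into $q$ edges and attach a new pendant edge, the *twig* of $\kappa$, at its midpoint. These $q+1$ edges are *$r$-cells*, and each has price $q^{-r}$.
2. Add a player of weight $u_r$. Her source is one endpoint of $\kappa$ and her target is the tip of the twig. She is an *amplifier player* of *block $r$*.
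3. Join her terminals by a toll edge of length $\lambda_r$, her *bypass*.

Finally, subdivide each of the $K$ $R$-cells into three edges of price $v_0$. Cells and twigs keep their names when they are subdivided, so they are paths in the final graph. The priced edges of an amplifier form a tree. We call its vertices and edges *tree vertices* and *tree edges*.

**Spine, hubs and leader.** Take $HT$ amplifiers and concatenate their $0$-cells into a path, the *spine*. Its total price is $HT=u_0$.

Take a separate path on the *hub vertices* $h_0,\dots,h_H$. Its edges are the *hubs*, and each has price $u_0$ and base load $u_0$. Assign $T$ amplifiers to each hub.

Join $h_0$ to one end of the spine and $h_H$ to the other by toll edges of length $5\rho^2$, the *access edges*. The *leader* has weight $u_0$ and terminals $h_0$ and $h_H$.

**Ladders.** Every $R$-cell gets its own ladder. Let $\{x_0,y_0\}$ be the middle edge of the cell. Let $x_g=h_{k-1}$ and $y_g=h_k$, where $\{h_{k-1},h_k\}$ is the hub of its amplifier. For $0<j<g$, add new vertices $x_j,y_j$ and an edge $\{x_j,y_j\}$ of price $v_j$. For $0\le j\le g$, we call $\{x_j,y_j\}$ *rung $j$* and say that its endpoints have *level $j$*. For $j=1,\dots,g$, add

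- a toll edge $\{y_{j-1},x_j\}$ of length $1$,
- a player of weight $v_j$ with source $x_{j-1}$ and target $y_j$, called *relay $j$*,
- a toll edge $\{x_{j-1},y_j\}$ of length $4\rho$, her *bypass*.

The *private edges* of the ladder are the three edges of its $R$-cell and the rungs $1,\dots,g-1$. Different ladders have disjoint sets of private edges.

A *module* is an amplifier together with its $K$ ladders and all their players. If the hub vertices are deleted, the modules form a chain in which consecutive modules share one vertex of the spine.

We first bound what the players can afford.

**Lemma 3.** *In a $\rho$-PNE of $\Gamma_\rho$,*

*(a) a player of block $r$ pays at most $3\rho^2q^{-r}$, and her path has length at most $\rho\lambda_r$;*

*(b) relay $j$ pays at most $4\rho^2v_j$, and her path has length at most $4\rho^2$;*

*(c) the leader pays at most $11\rho^3u_0$, and her path has length less than $g$.*

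These bounds separate the modules from each other and leave the leader two types of paths.

**Lemma 4.** *In a $\rho$-PNE of $\Gamma_\rho$, the following hold.*

*(a) No player other than the leader visits both a tree vertex and a hub vertex. The tree edges of a module are used only by the leader and by players of that module.*

*(b) If the leader visits a tree vertex, then she uses both access edges and traverses the whole $0$-cell of all but at most $T/2$ modules.*

The next lemma says what a player must use if she avoids her bypass. It does not assume an equilibrium.

**Lemma 5.** *(a) Consider the player of block $r$ created for the cell $\kappa$. Each of her strategies of length at most $\rho\lambda_r$, other than her bypass, contains the twig of $\kappa$ and one of the two halves of $\kappa$.*

*(b) Each strategy of relay $j$, other than her bypass, contains a private edge of her ladder with price at least $v_{j-1}$.*

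## 6 Non-Existence of Approximate Pure Nash Equilibria

**Theorem 6.** *For every integer $\alpha\ge2$, there is an undirected weighted network design game without an $\alpha$-PNE in which $n$ and $\omega$ are at most $\exp(O(\alpha^{10}\log^3\alpha))$.*

*Proof.* We show that $\Gamma_\rho$ has no $\rho$-PNE for any integer $\rho\ge2$. Suppose that $P$ is one. The following three lemmas refer to $P$. The first says that the presence of the leader is passed on to the hubs.

**Lemma 7.** *If the leader traverses the whole $0$-cell of a module, then relay $g$ of every ladder of this module uses the module's hub.*

When the leader is absent, we can fix the blocks in order of decreasing weight.

**Lemma 8.** *If the leader visits no tree vertex, then every amplifier player uses her bypass.*

The leader may still enter a few ladders from the hub side, but this affects only a small total weight.

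**Lemma 9.** *If the leader visits no tree vertex, then the relays who do not use their bypasses have total weight at most $u_0$.*

We now distinguish two cases.

*Case 1: the leader visits a tree vertex.* By Lemma 4(b), she pays at least $10\rho^2u_0$, and for each hub she traverses the $0$-cells of at least $T/2$ of its modules. By Lemma 7 and (1), each hub carries relays of total weight at least

$$\frac T2\cdot Kv_g\ \ge\ TH^2\ =\ Hu_0 .$$

On the path of hubs she would therefore pay at most $H\cdot u_0\cdot u_0/(Hu_0)=u_0$. This improves her cost by more than a factor of $\rho$, a contradiction.

*Case 2: the leader visits no tree vertex.* Once the tree vertices are deleted, each of $h_1,\dots,h_{H-1}$ separates $h_0$ from $h_H$. Her path thus consists of $H$ sections, the $k$-th of which leads from $h_{k-1}$ to $h_k$.

A section that is not a hub contains a toll edge of length at least $1$, and costs her at least $u_0$. On a hub, the other users weigh at most $u_0$ by Lemmas 8 and 9, so she pays at least $u_0\cdot u_0/(3u_0)=u_0/3$. Her cost is therefore at least $Hu_0/3=16\rho^3u_0$, which contradicts Lemma 3(c).

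Hence $\Gamma_\rho$ has no $\rho$-PNE. Applying Lemma 2(a) with $\rho=2\alpha$ gives a game without an $\alpha$-PNE.

It remains to bound its size. We have $R=O(\rho^5\log\rho)$ and $\log K=O(\rho^5\log^2\rho)$, so

$$\log u_0=O(R\log K)=O(\rho^{10}\log^3\rho).$$

The game $\Gamma_\rho$ has $O(u_0Kg)$ players and edges. Its weights and positive base loads lie in $[v_g,u_0]$, and $\log(1/v_g)=O(\rho^5\log^2\rho)$. The bounds on $n$ and $\omega$ now follow from Lemma 2 with $\delta=1$. ∎

Chen and Roughgarden [5] proved that every weighted network design game with weight ratio at most $\omega$, for $\omega\ge2$, has an $O(\log\omega)$-PNE. Combining this with Theorem 6 gives the following.

**Corollary 10.** *Let $\alpha^*(\omega)$ be the infimum of all $\alpha$ such that every undirected weighted network design game with weight ratio at most $\omega$ has an $\alpha$-PNE. As $\omega\to\infty$,*

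$$\Omega\!\left(\frac{(\log\omega)^{1/10}}{(\log\log\omega)^{3/10}}\right)\ \le\ \alpha^*(\omega)\ \le\ O(\log\omega).$$

*The lower bound also holds with the number of players in place of $\omega$.*

### 6.1 Deciding Existence

For fixed $\rho$, the game $\Gamma_\rho$ has constant size. It becomes stable when the leader is offered a suitable route outside it, so it can represent a clause of a formula. This gives our last result, which is proved in Appendix C.

**Theorem 11.** *For every fixed rational $\alpha>1$, it is NP-complete to decide whether an undirected weighted network design game has an $\alpha$-PNE.*

## References

1. E. Anshelevich, A. Dasgupta, J. Kleinberg, É. Tardos, T. Wexler, T. Roughgarden. The price of stability for network design with fair cost allocation. *SIAM J. Comput.* 38(4), 2008.
2. V. Bilò, M. Flammini, L. Moscardelli. The price of stability for undirected broadcast network design with fair cost allocation is constant. *Games Econ. Behav.* 123, 2020.
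3. I. Caragiannis, A. Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. *ICALP*, 2019. arXiv:1902.07173.
4. I. Caragiannis, A. Fanelli, N. Gravin, A. Skopalik. Approximate pure Nash equilibria in weighted congestion games: existence, efficient computation, and structure. *ACM Trans. Econ. Comput.* 3(1), 2015.
5. H.-L. Chen, T. Roughgarden. Network design with weighted players. *Theory Comput. Syst.* 45(2), 2009. Preliminary version in *SPAA*, 2006.
6. G. Christodoulou, M. Gairing, Y. Giannakopoulos, D. Poças, C. Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. *ICALP*, 2020. arXiv:2002.07466.
7. J. Dunkel, A. S. Schulz. On the complexity of pure-strategy Nash equilibria in congestion and local-effect games. *Math. Oper. Res.* 33(4), 2008.
8. M. Feldotto, M. Gairing, G. Kotsialou, A. Skopalik. Computing approximate pure Nash equilibria in Shapley value weighted congestion games. *WINE*, 2017. arXiv:1710.01634.
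9. Y. Giannakopoulos, D. Poças. A unifying approximate potential for weighted congestion games. *SAGT*, 2020. arXiv:2005.10101.
10. T. D. Hansen, O. A. Telelis. On pure and (approximate) strong equilibria of facility location games. *WINE*, 2008. arXiv:0809.4792.
11. M. Imase, B. M. Waxman. Dynamic Steiner tree problem. *SIAM J. Discrete Math.* 4(3), 1991.
12. K. Kollias, T. Roughgarden. Restoring pure equilibria to weighted congestion games. *ACM Trans. Econ. Comput.* 3(4), 2015.
13. R. W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. *Int. J. Game Theory* 2, 1973.
14. A. Skopalik, B. Vöcking. Inapproximability of pure Nash equilibria. *STOC*, 2008.

# Appendix

## A Proofs for the Approximation in Section 4

*Proof of Proposition 1.* In (a), the load is at least $w'$. In (b), it is at most $(|A|+1)w\le2|A|w$. ∎

*Proof of Lemma 2.* First replace each toll edge of length $\ell$ by a priced edge with price $\ell W/\delta$ and base load $W/\delta$. Since loads are at most $W$, the share of a user $i$ satisfies

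$$\frac{\ell w_i}{1+\delta}\ \le\ \frac{(\ell W/\delta)\,w_i}{W/\delta+f_e}\ \le\ \ell w_i. \tag{2}$$

Let $k=\lceil2\alpha\rceil+2$. Subdivide every edge with price $c$ and base load $\beta>0$ into $k$ *segments* of price $c/k$ without base load. For each segment, add a *guard* of weight $\beta$ whose terminals are the ends of that segment. This defines $G$.

The new vertices have degree two. Hence a guard uses either her own segment alone, or a path containing all the other $k-1$ segments of her edge. Every player who is not a guard of this edge uses all or none of its segments.

Consider a state in which the guard of a segment $s$ does not use $s$, and let $s'$ be another segment of the same edge. Only the guards of $s$ and $s'$ can use exactly one of $s$ and $s'$. Thus $f_{s'}\le f_s+2\beta$, and the guard of $s$ pays at least

$$(k-1)\cdot\frac ck\cdot\frac{\beta}{f_s+2\beta}\ \ge\ \frac{k-1}{2}\cdot\frac ck\cdot\frac{\beta}{f_s+\beta}.$$

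This is more than $\alpha$ times what she would pay on $s$. So her own segment is always her best response, and she uses it in every $\alpha$-PNE.

When all guards use their own segments, they reproduce the base loads exactly. By (2), every strategy of an original player then costs between $1/(1+\delta)$ and $1$ times its cost in $\Gamma$. Part (a) follows from $1+\delta\le2$, and part (b) from $1+\delta\le\alpha$. ∎

## B Proofs for the Properties in Section 5

*Proof of Lemma 3.* A player of block $r$ can take her bypass at cost $u_r\lambda_r=3\rho q^{-r}$. Relay $j$ can take hers at cost $4\rho v_j$. The leader can take the access edges and the spine at cost at most $(10\rho^2+1)u_0\le11\rho^2u_0$. Multiplying by $\rho$ bounds the costs, and dividing by the weights bounds the lengths. ∎

*Proof of Lemma 4.* Call a path a *crossing* if it joins a tree vertex to a hub vertex and has no inner vertex of either kind. A crossing is either an access edge, or passes through all levels of one ladder and has length at least $g$.

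(a) Every crossing has length greater than $4\rho^2$. By Lemma 3 and (1), only the leader can use one. So any other player who uses a tree edge avoids the hub vertices, and her path lies in the chain of modules. Both her terminals lie in her own module. If she left it through a shared vertex, she would have to return through the same vertex, which a simple path cannot do.

(b) By Lemma 3(c), every crossing on the leader's path is an access edge. Her path starts and ends at hub vertices and visits a tree vertex, so it contains at least two crossings. These are the two access edges. They are incident to her terminals, so they are the first and last edges of her path. There is no hub vertex between them, as this would require a further crossing.

She therefore passes through the entire chain of modules. In a module in which she uses no toll edge, she stays in the tree and follows the $0$-cell. Every toll edge has length at least $\lambda_1$. By (1), the number of the remaining modules is at most $g/\lambda_1<gq\,u_1=T/2$. ∎

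*Proof of Lemma 5.* (a) By (1), the only toll edges such a path can contain are bypasses of blocks $1,\dots,r$. Consider the subtree formed by $\kappa$, its twig, and all twigs descending from them at later stages. Apart from the player's own bypass, the usable edges outside this subtree meet it only at the two endpoints of $\kappa$. Indeed, every endpoint of a bypass of a block $r'\le r$ either existed before stage $r$, or is the tip of the twig of that bypass's owner.

A simple path between her terminals that is not her bypass does not contain the bypass. Follow such a path from her target. It stays in the subtree until it first reaches an endpoint of $\kappa$, which it must do because her source is such an endpoint. This part of the path consists of the twig and one half of $\kappa$.

(b) A vertex of level $k$ with $0<k<g$ has three edges: its rung, one toll edge to level $k-1$, and one toll edge to level $k+1$. A vertex of level $0$ has one toll edge to level $1$ and two private edges of price $v_0$.

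The path starts at $x_{j-1}$ and does not use the edge from there to level $j$, which is the bypass. Until it uses a priced edge, it must therefore descend by one level in each step. Its target has level $j$, so it eventually uses a priced edge. The first one is a rung with index at most $j-1$ or an edge of the $R$-cell. This edge is private and has price at least $v_{j-1}$. ∎

## C Proofs for the Non-Existence and Hardness in Section 6

*Proof of Lemma 7.* We first show by induction on $r$ that every $r$-cell of the module is traversed by a player of weight at least $u_r$. For $r=0$ this is the assumption.

Let $\kappa$ be an $(r-1)$-cell, traversed by a player of weight at least $u_{r-1}$. This player also traverses the $q$ $r$-cells inside $\kappa$, so only the twig remains. The player created for $\kappa$ could take half of $\kappa$ followed by the twig. By Proposition 1(a) and (1), this would cost her at most

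$$\frac{q^{-(r-1)}}2\cdot\frac{u_r}{u_{r-1}}+q^{-r}\ \le\ 2q^{-r}.$$

Her bypass costs $3\rho q^{-r}>\rho\cdot2q^{-r}$, so she does not use it. By Lemmas 3(a) and 5(a), she traverses the twig. This completes the induction.

Now fix a ladder of the module. Its rung $0$ has a user of weight at least $u_R\ge v_0$. We show by induction on $j=1,\dots,g$ that relay $j$ uses rung $j$.

Rung $j-1$ has price $v_{j-1}$ and a user of weight at least $v_{j-1}$. So each edge of the path $x_{j-1},y_{j-1},x_j,y_j$ would cost relay $j$ at most $v_j$. For $j=g$, this uses that the price of a hub equals its base load. She therefore pays at most $3\rho v_j$ in $P$, and uses neither an access edge nor the bypass of any relay.

Delete all those edges. Each ladder becomes a path $x_0,y_0,x_1,y_1,\dots,x_g,y_g$. By Lemma 4(a), she avoids either all hub vertices or all tree vertices.

- If she avoids the hub vertices, then $j<g$. After deleting them, rung $j$ is a bridge that separates her terminals.
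- If she avoids the tree vertices, delete those instead. What remains is a tree, namely the path of hubs with pendant paths. The unique path between her terminals contains rung $j$.

In both cases she uses rung $j$. Since rung $g$ is the hub, the lemma follows. ∎

*Proof of Lemma 8.* Fix a module in which the claim fails. Let $r$ be its first block containing a player who does not use her bypass, and let $A$ be the set of all such players in this block.

By Lemma 4(a), the tree edges of the module are used only by $A$, by later blocks of the module, and by its relays. The module has at most $K$ amplifier players. It has $K$ ladders, and the relays of each weigh less than $1\le u_{r+1}$ in total. So the users outside $A$ have total weight at most $2Ku_{r+1}=u_r$. By Proposition 1(b), the set $A$ pays at least half the price of every tree edge it uses.

By Lemmas 3(a) and 5(a), each player in $A$ uses one half of her own $(r-1)$-cell. These cells are edge-disjoint. Hence

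$$\sum_{i\in A}X_i(P)\ \ge\ |A|\cdot\frac{q^{-(r-1)}}4\ =\ |A|\cdot4\rho^2q^{-r},$$

which contradicts Lemma 3(a). ∎

*Proof of Lemma 9.* Let $F$ be the set of relays who do not use their bypasses. Call a ladder *touched* if the leader uses one of its private edges. She visits no tree vertex, so she reaches such an edge through a toll edge of the same ladder, which has length at least $1$. By Lemma 3(c), fewer than $g$ ladders are touched.

Let $F_1$ be the part of $F$ in touched ladders, and let $F_0=F\setminus F_1$. The relays of one ladder weigh less than $1$ in total, so $w(F_1)\le g$.

Consider an untouched ladder that contains a member of $F$, and let $j$ be the smallest index of such a member. The members of $F$ in this ladder weigh at most $2v_j$ in total. By Lemma 5(b), relay $j$ uses a private edge of the ladder with price at least

$$v_{j-1}=8\rho^2\cdot2v_j .$$

This edge has no base load. It is not used by the leader, by an amplifier player (Lemma 8), or by a relay outside $F$. Hence $F$ pays its whole price.

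The edges obtained from different ladders are distinct. Summing over them and using Lemma 3(b), we get

$$8\rho^2\,w(F_0)\ \le\ \sum_{i\in F}X_i(P)\ \le\ 4\rho^2\,\big(w(F_0)+w(F_1)\big).$$

Thus $w(F_0)\le w(F_1)$, and $w(F)\le2g\le u_0$. ∎

*Proof of Theorem 11.* Best responses are shortest paths, so the problem is in NP. We reduce from 3-SAT with $m$ clauses, each on three distinct variables. Let $\rho=\lceil2\alpha\rceil$ and $c=12\rho^3mu_0$. We build an extended game $\Gamma$ as follows.

- For each clause, take a separate copy of $\Gamma_\rho$.
- For each variable, add a player of weight $mcu_0$ with two new terminals. Join them by two internally disjoint paths, the *true side* and the *false side*. Each side has $3m$ edges of price $c$.
- For each literal of clause $k$, take the $(3k-1)$-th edge of the side that satisfies it. Join one end of this edge to $h_0$ and the other to $h_H$ of copy $k$, by toll edges of length $5\rho^2$. We call these *connectors*.

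*Suppose that $\Gamma$ has a $\rho$-PNE.* The bounds of Lemma 3 still hold, so amplifier players and relays use no connector. A variable player pays at most $3\rho mc$, which is less than a connector would cost her. She therefore chooses one of her two sides, and these choices define an assignment.

Only leaders could use an edge of an unchosen side. There are $m$ leaders, so each user would pay at least $c/m>11\rho^3u_0$. Hence these edges are unused.

If some clause were unsatisfied, each connector of its copy would end in a vertex that is not a terminal and whose other edges are unused. These connectors would then be unused too. The state restricted to this copy would be a $\rho$-PNE of $\Gamma_\rho$, which does not exist. So the assignment satisfies the formula.

*Suppose that the formula is satisfiable.* Let the variable players choose their sides according to a satisfying assignment. Let each leader take the two connectors and the edge of one true literal of her clause, and let all other players take their bypasses. We check that this is a $1$-PNE.

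A variable player gains nothing from her empty side or from a connector. For an amplifier player, a path of length greater than $\rho\lambda_r$ costs more than her bypass. Any other alternative contains an empty half-cell of price $8\rho^2q^{-r}>3\rho q^{-r}$, by Lemma 5(a). For relay $j$, any alternative contains an empty edge of price at least $v_{j-1}>4\rho v_j$, by Lemma 5(b). The connectors do not affect the proof of Lemma 5.

A leader pays less than $10\rho^2u_0+1$. A path that passes through all levels of a ladder, or uses three edges of length $5\rho^2$, costs more. Every other path is of one of three types.

- It leaves her copy. Then it uses two connectors and otherwise stays on the sides of one variable. It is either the route of a true literal, with the same cost as her current path, or contains an empty edge of price $c>1$.
- It stays in her copy and visits a tree vertex. Then it uses both access edges. In the first module she also pays either $1$ for the empty $0$-cell or a toll of at least $\lambda_1u_0>1$.
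- It stays in her copy and visits no tree vertex. Then it costs at least $16\rho^3u_0$, as in Case 2 of the proof of Theorem 6.

So no player can improve.

Finally, apply Lemma 2 to $\Gamma$. For fixed $\alpha$, the resulting game has polynomial size. It has an $\alpha$-PNE if and only if the formula is satisfiable. ∎
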